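# Exact velocity tails in boundary-heated granular gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of granular gases heated by random kicks at a wall give high-velocity tails $\exp(-v^\alpha)$ with a wide range of apparent exponents. We determine the asymptotic tail from the nonlinear, spatially inhomogeneous Boltzmann equation for inelastic hard disks. In every gas-like steady state, in a circular container or between parallel walls, the exponent is $\alpha=1$. We obtain the exact decay rate $\kappa$ in terms of the kick distribution and the optical depth of the gas. Between parallel walls $\kappa$ is independent of the coefficient of restitution, and the fraction of particles faster than $V$ is asymptotic to $AV^{\gamma-1}e^{-\kappa V}$. The exponent $\gamma$ is produced by grazing collisions. It is the largest eigenvalue of an explicit one-dimensional operator, and it stays positive even in the Knudsen limit.

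## I. Introduction

A granular gas loses energy in every collision and must be driven to remain in a steady state. Its velocity distribution is then not Gaussian. For uniform heating by white noise, van Noije and Ernst [1] predicted a tail with exponent $\alpha=3/2$, and Rouyer and Menon [2] measured a similar exponent. Most experiments, however, supply energy through a boundary.

Van Zon and MacKintosh [3] showed by simulation that this difference matters. They studied $N$ disks at area fraction $\phi$ in a circular box whose wall adds a random kick to the normal velocity. They found apparent tail exponents between $0.7$ and $1.7$. These were controlled by the coefficient of restitution $\eta$ and by the ratio $q\sim(N\phi)^{-1/2}$ of heatings to collisions. The asymptotic form of the tail was left open.

Most later theory concerns homogeneous driving. The exponent $3/2$ for white noise was put on a rigorous basis in Refs. [4, 5], and subleading corrections were studied in Ref. [6]. Maxwell models, whose collision rate does not depend on velocity, can have exponential tails [7]. Prasad *et al.* [8] represented the wall by kicks at a constant rate. For hard particles they found exponential or Gaussian tails with logarithmic corrections in the exponent. These models contain neither density gradients nor the fact that a faster particle meets the wall more often.

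The closest earlier work is that of Evesque [9], motivated by microgravity experiments [10]. He argued that in the Knudsen regime a fast particle is one that has hit the driving wall many times without meeting another particle. This gives $f\sim v^{-1}e^{-v/v_0}$, and he wrote a linear integral equation for this process. The acceleration mechanism used below is his. His argument is heuristic and discards the gain term of the collision operator.

Here we keep the full collision operator and allow any optical depth and any $0\le\eta<1$. We prove that the tail is exponential and find its rate, both in the circular box of Ref. [3] and in a slab. In the slab we also find the power-law prefactor, and show that the gain term changes it however dilute the gas is. Like those of Ref. [4], our theorems describe steady states in a stated class. We do not prove that such states exist.

## II. Kinetic model

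We consider disks of diameter $d$ and put $p=(1+\eta)/2$. Italic letters denote speeds. A disk with velocity $\mathbf v$ that meets one with velocity $\mathbf u$ along the unit normal $\mathbf n$ leaves with $\mathbf v'=\mathbf v-pG\mathbf n$, where $G=(\mathbf v-\mathbf u)\cdot\mathbf n>0$. Hence

$$
v'^2=v^2-p(2-p)G^2-2pG\,\mathbf u\cdot\mathbf n\le v^2+pu^2-p(1-p)G^2. \tag{1}
$$

The steady distribution $f(\mathbf x,\mathbf v)$ satisfies $\mathbf v\cdot\nabla f=Q^+-\nu f$ along straight lines, where

$$
\nu=2d\int|\mathbf v-\mathbf u|f(\mathbf u)\,d\mathbf u,\qquad
\int Q^+\psi\,d\mathbf v=d\iiint G_+f(\mathbf v)f(\mathbf u)\psi(\mathbf v')\,d\mathbf n\,d\mathbf u\,d\mathbf v. \tag{2}
$$

The container is a circle of radius $R$ or a slab $0<x<L$. At the wall the tangential velocity is unchanged. The normal velocity is reversed, and its magnitude $w$ becomes

$$
w'=\begin{cases}w+\xi,&\min(w,w+\xi)\ge w_*,\\ w,&\text{otherwise.}\end{cases} \tag{3}
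$$

The kicks $\xi$ are independent, with an even probability density supported in $[-a,a]$. In Ref. [3] the density is uniform. The threshold $w_*>0$ may be arbitrarily small and prevents kicks into the wall. We write $\mathbb E$ for the average over $\xi$ and set

$$\Lambda(\lambda)=\ln\mathbb E\,e^{\lambda\xi}.$$

This function is even and convex, and it increases from $0$ to $\infty$ on $[0,\infty)$.

Let $j=wf$ be the flux arriving at the wall. The transition kernel (3) is symmetric, so at fixed tangential velocity the outgoing flux is $\mathbb E\,j(w')$.

We call a steady state **gas-like** if it has three properties.

1. It has the symmetry of the container. This means rotations for the circle, and translations along the walls together with reflection in the midplane for the slab.
2. The density $\rho=\int f\,d\mathbf v$ is continuous and positive up to the wall.
3. $f\le C\exp(-v^{\alpha_0})$ for some $\alpha_0>\sigma$, where $\sigma=0$ for the slab and $\sigma=1/2$ for the circle.

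The third condition allows all the apparent exponents of Ref. [3]. Throughout, $C$ denotes a positive constant that may depend on the steady state.

A particle leaving the wall at angle $\theta$ to the normal has $c=\cos\theta=w/v$. Unless it collides, it reaches the wall again with the same $w$ and $v$. The optical depth of its chord is

$$\tau(c)=2d\int_{\rm chord}\rho\,d\ell\ \ge\ c/C .$$

In the slab $\tau(c)=\tau/c$, where $\tau=2d\int_0^L\rho\,dx$ depends only on the amount of gas. Since $\nu=2d\rho\,[v+O(1)]$, the probability of a free flight is $e^{-D}$ with

$$D=\tau(c)\,[1+O(1/v)]. \tag{4}$$

## III. Analytical results: decay rate

Define

$$
\kappa=\inf_{0<c\le1}\frac{\Lambda^{-1}(\tau(c))}{c}. \tag{5}
$$

This number is positive because $\Lambda(\lambda)\le a\lambda$. In the slab the infimum is at $c=1$, so

$$
\mathbb E\,e^{\kappa\xi}=e^{\tau}. \tag{6}
$$

Let $P$ denote a fraction of all the particles in the container.

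**Theorem 1.** *In either container, a gas-like steady state satisfies $f\le C_\lambda e^{-\lambda v}$ for every $\lambda<\kappa$. For every unit vector $\mathbf e$,*

$$
\lim_{V\to\infty}\frac{\ln P(v>V)}{V}=\lim_{V\to\infty}\frac{\ln P(\mathbf v\cdot\mathbf e>V)}{V}=-\kappa .
$$

The upper bound is a weighted maximum estimate, a method that goes back to Carleman (see Ref. [11]). Fix $\sigma<\beta<\min(\alpha_0,1)$ and $\bar\lambda<\kappa$. For $0\le\lambda\le\bar\lambda$ and $M\ge1$ let

$$U(v)=v^\beta+\lambda v(1+v/M)^{\beta-1}.$$

This function is increasing, concave and subadditive. It satisfies $vU'\ge\beta U$ and $U'\le\lambda+\beta v^{\beta-1}$, and $|U''|\le C/v$ for $v\ge1$.

Fix $s\in(p^{\beta/2},1]$. The numbers $X=\sup fe^{U}$ and $X_s=\sup fe^{sU}$ are finite by condition 3. The constants in parts A–C are independent of $\lambda$ and $M$.

### A. Collisions

At fixed $\mathbf n$, we change variables in Eq. (2) from the two incoming normal velocities to $G$ and the outgoing normal velocity. The Jacobian is one, so

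$$
Q^+(\mathbf v)=d\int d\mathbf n\int_0^\infty G\,dG\int du_t\,f(\mathbf v_1)f(\mathbf u).
$$

Here $\mathbf v_1=\mathbf v+pG\mathbf n$, $\mathbf u\cdot\mathbf n=\mathbf v\cdot\mathbf n-(1-p)G$, and $u_t$ is the other component of $\mathbf u$.

Put $v_2^2=v^2+p(1-p)G^2$. Equation (1) gives $v_2\le v_1+\sqrt p\,u$, and therefore $U(v_2)\le U(v_1)+p^{\beta/2}U(u)$. It follows that

$$
f(\mathbf v_1)f(\mathbf u)\le XX_s\,e^{-U(v)}\,e^{-(v_2^\beta-v^\beta)}\,e^{-(s-p^{\beta/2})u^\beta}.
$$

The integral of the last factor over $u_t$ and $\mathbf n$ is bounded. For $G\le v/2$ it is at most $C/v$, because $\mathbf u\cdot\mathbf n$ changes with the angle at a rate of order $v$ wherever $|\mathbf u\cdot\mathbf n|\le v/4$. Also $\int Ge^{-(v_2^\beta-v^\beta)}dG\le Cv^{2-\beta}$, and the part with $G>v/2$ is smaller than any power of $v$. Since $\nu\ge v/C$ for large $v$,

$$
S(v):=\sup_{\mathbf x,\ |\mathbf v|=v}\frac{Q^+}{\nu}\le CXX_s\,v^{-\beta}e^{-U(v)}. \tag{7}
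$$

### B. The wall

Integration along a chord gives

$$
j(w)\le e^{-D}\,\mathbb E\,j(w')+(1-e^{-D})\,wS(v). \tag{8}
$$

For $w<w_*$ this says $j\le wS$. For $w\ge w_*$ we compare $j$ with

$$
\psi=b\,e^{-\tilde U},\qquad \tilde U=U+\sigma\ln(1+v),
$$

where $b=w$ in the slab and $b=(w^4+v^2)^{1/4}$ in the circle. We claim that for some $\epsilon\in(0,1)$ and all large $v$,

$$
\mathbb E\,\psi(w')\le e^{(1-\epsilon)D}\,\psi(w). \tag{9}
$$

For $w\ge w_*$ only negative kicks are withheld, and $v$ is convex in $w$. Thus the new speed is at least $v+c\xi$, and

$$\tilde U(v')\ge\tilde U(v)+\tilde U'c\,\xi-Cc^2/v .$$

For large $v$ we have $0\le\tilde U'\le\lambda'$ with a fixed $\lambda'<\kappa$.

In the slab, $\ln[b(w')/b(w)]\le a/w=O(\tau(c)/v)$. In the circle, let $b_1=\partial_w\ln b\ge0$ at fixed tangential velocity. Both $b_1^2$ and $\partial_w^2\ln b$ are bounded above by

$$Cw^2/(w^4+v^2)\le Cc\,v^{-1/2},$$

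and $b_1=O(v^{-2})$ wherever a kick can be withheld. So $\ln[b(w')/b(w)]\le b_1\xi+Ccv^{-1/2}$. Moreover $\Lambda(b_1-\tilde U'c)\le\Lambda(\lambda'c)+a^2b_1^2/2$.

In both containers we obtain, uniformly in $c$,

$$
\ln\frac{\mathbb E\,\psi(w')}{\psi(w)}\le\Lambda(\lambda'c)+o(1)\,\tau(c).
$$

Convexity and Eq. (5) give $\Lambda(\lambda'c)\le(\lambda'/\kappa)\,\tau(c)$. With Eq. (4) this proves Eq. (9). The same estimates show that $\mathbb E\psi(w')\le C\psi(w)$.

### C. The upper bound

Let $X'=\sup_{w\ge w_*}j/\psi$, and let $V$ be large. For $v\le V$, condition 3 gives $j/\psi\le Ce^{\lambda V}$. For $v\ge V$, Eqs. (7)–(9) and the inequality $1-e^{-D}\le(1-e^{-\epsilon D})/\epsilon$ give

$$
j/\psi\le e^{-\epsilon D}X'+(1-e^{-\epsilon D})\,CV^{\sigma-\beta}XX_s .
$$

Since $j/\psi\to0$ at infinity, the supremum is approached at bounded speeds, where $D$ is bounded away from zero. Hence $X'\le Ce^{\lambda V}+CV^{\sigma-\beta}XX_s$.

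For $w\ge w_*$ we have $b/w\le C(1+v)^\sigma$, so the outgoing value of $f$ is at most $CX'e^{-U}$. For $w<w_*$ it is at most $S$. Inside the container, $f$ is at most the larger of its outgoing value and $S$. Therefore, for all large $V$,

$$
X\le C_0e^{\lambda V}+C_0V^{\sigma-\beta}XX_s. \tag{10}
$$

We may assume that $X\le C_0$ at $\lambda=0$.

First take $s=1$, fix $V$ with $C_0^2V^{\sigma-\beta}<1/8$, and let $\lambda\le(\ln2)/V$. Then Eq. (10) excludes $X=4C_0$. Since $X$ is continuous in $\lambda$ at fixed $M$, we have $X<4C_0$. Letting $M\to\infty$ gives $f\le Ce^{-\lambda_1v}$ for some $\lambda_1>0$.

Next fix $s<1$ and take $\lambda<\min(\kappa,\lambda_1/s)$. Now $X_s$ is bounded uniformly in $M$. For large $V$ the last term of Eq. (10) is at most $X/2$, so $X$ is also bounded uniformly in $M$. Thus $f\le Ce^{-\lambda v}$. Finitely many repetitions reach any $\lambda<\kappa$.

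### D. The lower bound

Regard the collision partners as a given background. The Boltzmann equation is then the stationary equation of a tagged particle, and all terms in its iterated integral form are nonnegative. The flux into a set is therefore at least the flux that reaches it from another set by histories with prescribed numbers of kicks and collisions.

Collisions can steer a fast particle at little cost. For a partner at rest, write $G=v|\sin\vartheta|$. The angle $\vartheta\in(-\pi/2,\pi/2)$ has density $|\sin\vartheta|/2$. The deflection is $p\vartheta+O(\vartheta^3)$, and the relative loss of speed is $O(\vartheta^2)$. By conditions 2 and 3 this is the limiting collision law as $v\to\infty$, uniformly in position.

Consequently, on a path segment of fixed length, a deflection into any fixed subinterval of $[-\epsilon,\epsilon]$ with relative loss $O(\epsilon^2)$ has a probability bounded below as $v\to\infty$. In the slab a deflection changes $\theta$ directly. In the circle, a small deflection at distance $\ell$ from the midpoint of the chord changes $R\sin\theta$ by $\ell$ times the deflection, to first order.

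Fix $\theta_0\in(0,\pi/2)$ and put

$$c_0=\cos\theta_0,\qquad\lambda_0=\Lambda^{-1}(\tau(c_0)),\qquad\mu_0=\Lambda'(\lambda_0).$$

Let $F(V)$ be the arriving flux with $v\ge V$ and $|\theta-\theta_0|\le\epsilon$. It is positive for every $V$. Indeed, some flux has $w\ge w_*$, since otherwise no energy would enter to balance the dissipation. A run of positive kicks then gives any speed, and finitely many deflections give the angle.

Start from a state counted in $F(V)$, with $V$ large. Require $n=\lfloor\epsilon V\rfloor$ free flights whose kicks sum to at least $n\mu_0$. During them $\theta=\theta_0+O(\epsilon)$. By Eq. (4) and Cramér's theorem, the probability is at least

$$
e^{-n\tau(c_0)}\,e^{-n[\lambda_0\mu_0-\Lambda(\lambda_0)]}\,e^{-n\,o_\epsilon(1)}=e^{-n[\lambda_0\mu_0+o_\epsilon(1)]},
$$

where $o_\epsilon(1)\to0$ as $\epsilon\to0$. In one further flight, require one deflection of size $O(\epsilon)$ that restores $|\theta-\theta_0|\le\epsilon$. This costs a factor independent of $V$. The final speed is at least $V'=V(1+c_0\mu_0\epsilon-C\epsilon^2)$, so

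$$
F(V')\ge F(V)\exp\{-[\lambda_0/c_0+o_\epsilon(1)](V'-V)\}.
$$

Iteration gives $\liminf V^{-1}\ln F(V)\ge-\lambda_0/c_0-o_\epsilon(1)$.

Once such a particle has left the wall, $O(1/\epsilon)$ deflections of size $\epsilon$ on short consecutive segments turn it to within $\epsilon$ of $\mathbf e$. They remove a fraction $O(\epsilon)$ of its speed and have a probability bounded below independently of $V$. By the upper bound we may discard speeds above $V^2$. Each remaining particle then spends a mean time of at least $1/(CV^2)$ in its final free flight, so passing from flux to particle number does not change the exponential rate. Letting $\epsilon\to0$ and optimizing over $\theta_0$ proves Theorem 1. ∎

## IV. Analytical results: the tail in a slab

Put $\chi=\tau/[\kappa\Lambda'(\kappa)]$, which lies in $(0,1)$ by convexity. Let $\pi$ be the centered Gaussian measure of variance $1+\chi$, and define

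$$
\mathcal L=\frac{1+\chi}{2}\,\partial_k^2-\frac k2\,\partial_k+W(k),\qquad
W(k)=\chi\int_0^\infty y\,e^{-p(2-p)y^2/2}\cos(pky)\,dy. \tag{11}
$$

This is an Ornstein–Uhlenbeck operator plus a bounded potential. It is self-adjoint on $L^2(\pi)$ with discrete spectrum. Its largest eigenvalue $\gamma$ is simple, and the normalized eigenfunction $\varphi_0$ is positive and even [12].

**Theorem 2.** *For every gas-like steady state in the slab there is $A\in(0,\infty)$ such that*

$$
P(v>V)=A\,V^{\gamma-1}e^{-\kappa V}\,[1+o(1)]. \tag{12}
$$

*The exponent satisfies*

$$
\frac{\chi}{p(2+p\chi)}<\gamma<\frac{\chi}{p(2-p)}. \tag{13}
$$

*As $V\to\infty$, the positions of these particles converge in distribution to a density proportional to $\cosh\!\big(2d\int_{L/2}^x\rho\,dx'\big)$.*

The bounds (13) are $\int W\,d\pi<\gamma<W(0)$, and follow from the variational principle. The rest of the proof occupies this section and the next. We choose units with $\kappa=1$ and write $\mu=\Lambda'(1)$.

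### A. An exact balance

Let $t\in[0,\tau]$ be the integral of $2d\rho$ over $x$ between a particle and the wall it is approaching, and let $w=|v_x|$. We use the weighted measures

$$
dJ=e^{v}j\,d\mathbf v\quad\text{(summed over both walls)},\qquad
d\Gamma=2d\rho\,v\,e^{v-t}f\,dx\,d\mathbf v .
$$

Brackets $\langle\cdot\rangle$ denote the local average over the partner velocity $\mathbf u$. We put $\hat\nu=\langle|\mathbf v-\mathbf u|\rangle$. Conservation of mass gives $\langle u_x\rangle=0$.

Multiply the Boltzmann equation by $g(t)e^{v-t}\psi(w,v_y)$ and integrate. Since $v_x\partial_xt=-2d\rho w$, we find

$$
\int[g(\tau)\mathcal P\psi-g(0)\psi]\,dJ+\int\frac{-wg'\psi+(w-\hat\nu)g\psi+\mathcal K(g\psi)}{v}\,d\Gamma=0. \tag{14}
$$

The wall and collision operators are

$$
\mathcal P\psi=e^{-\tau}\,\mathbb E\big[e^{v'-v}\psi(\mathbf v')\big],\qquad
\mathcal K(g\psi)=\tfrac12\Big\langle\int G_+e^{v'-v+t-t'}g(t')\psi(\mathbf v')\,d\mathbf n\Big\rangle .
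$$

Here $t'=t$ unless the collision reverses $v_x$. All our test functions decay exponentially, so the integrals converge by Theorem 1.

### B. Expansion at high speed

The natural transverse variable is $z=v_y/\sqrt v$. Put $\zeta=1+|z|$ and $y=G/\sqrt v$, and note that $z^2/2\le v-w\le z^2$. The estimates in this part hold for $v\ge1$, uniformly in $x$ and in $0<\delta\le1/2$.

Choose $\epsilon_0\in(0,1/2)$ with $(1+\epsilon_0)\sqrt p<1$. For $1/2\le\lambda\le1+\epsilon_0$ and every $m$,

$$
\Big\langle\int G_+\,e^{\lambda(v'-v)}(1+u+y)^m\,d\mathbf n\Big\rangle\le C_m. \tag{15}
$$

To see this, note that Eq. (1) gives $v'-v\le\sqrt p\,u-y^2/[C(1+u)]$. Write $G=|\mathbf v-\mathbf u|\,|\sin\vartheta|$. If $u\le v/2$, then $y$ is comparable to $\sqrt v\,|\vartheta|$ and $G\,d\mathbf n$ is comparable to $v|\vartheta|\,d\vartheta$. If $u>v/2$, then $\int G_+d\mathbf n\le6u$. In both cases the angular integral is at most $e^{\lambda\sqrt p\,u}$ times a polynomial in $u$. Its average is bounded by Theorem 1.

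We also have $v'\le v(1+u)$ and $\zeta'\le C\zeta(1+y)$. The second bound is immediate if $v'\ge v/2$. Otherwise $G\ge v/2$, and $z'^2\le v'\le2y^2$. Hence, for $n\ge0$,

$$
\mathcal K\big(v^ne^{-\delta v}\zeta^m\big)\le C\,v^ne^{-\delta v}\zeta^m. \tag{16}
$$

Now let $\omega=v^2e^{-\delta v}$, and let $h(z)$ and its first two derivatives be bounded by one. Put $\mathcal R=v^{1/2}e^{-\delta v/2}\zeta^{m_0}$, with $m_0$ a sufficiently large fixed number. Then

$$
\mathcal P(\omega h)-\omega h=\mu\Big[\omega'h-\frac{\omega}{2v}(zh'+z^2h)\Big]+O(\mathcal R), \tag{17}
$$

$$
\frac{(w-\hat\nu)\omega h+\mathcal K(\omega h)}{v}
=\frac{\omega}{2v}\Big[-z^2h+\int_{-\infty}^{\infty}|y|\,e^{-p(2-p)y^2/2}h(z+py)\,dy\Big]+O(\mathcal R). \tag{18}
$$

To prove these, we may take $v$ large and restrict to $u+y+\zeta\le v^{1/20}$. Outside this region we insert the factor $(u+y+\zeta)^{10}/\sqrt v\ge1$, or its cube for the wall term, and use Eq. (15). Derivatives of $\omega$ are controlled by $v|\omega'|+v^2|\omega''|\le Cv^2e^{-\delta v/2}$.

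Inside the region no kick is withheld, and a kick gives

$$
v'-v=\xi-\frac{\xi z^2}{2v}+O(\zeta^4/v^2),\qquad z'-z=-\frac{\xi z}{2v}+O(\zeta^3/v^2).
$$

Taylor expansion, with $e^{-\tau}\mathbb Ee^\xi=1$ and $e^{-\tau}\mathbb E\,\xi e^\xi=\mu$, gives Eq. (17).

For a collision inside the region, $t'=t$ and $\mathbf n$ is nearly parallel to the walls. Up to errors $v^{-1/2}$ times a polynomial in $u$, $y$ and $\zeta$,

$$
v'-v=-\tfrac12p(2-p)y^2,\qquad z'=z\pm py,\qquad G\,d\mathbf n=y\,dy,
$$

with one sign for each side. Finally, $|\mathbf v-\mathbf u|=v-\mathbf u\cdot\mathbf v/v+O(u^2/v)$ and $\langle u_x\rangle=0$ give $w-\hat\nu=-z^2/2+O(\zeta^4/\sqrt v)$. This proves Eq. (18).

### C. Control of the errors

For $n\ge1$ define

$$
Y_{n,m}(\delta)=1+\int v^{n-1}e^{-\delta v}\zeta^m\,d(J+\Gamma),\qquad Y=Y_{2,0}.
$$

We apply Eq. (14) with $g=e^{\delta t/2}$ and $\psi=v^ne^{-\delta v}\zeta^m$. Bounded speeds contribute $O(1)$.

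At the wall, $v'-v=c\xi+O(1/v)$, even when the kick is withheld. Convexity gives $\Lambda((1-\delta)c)\le(1-\delta)c\tau$. Thus

$$
g(\tau)\mathcal P\psi\le(1+C/v)\,e^{-\tau(\delta+1-c)/2}\,\psi,\qquad 1-c\ge z^2/(2v).
$$

In the bulk, Eq. (16) and $\hat\nu\ge v-C$ bound the integrand by $(C-\delta v/2-3z^2/8)\,g\psi/v$. Consequently

$$
\int(\delta v+z^2)\,v^{n-1}e^{-\delta v}\zeta^m\,d(J+\Gamma)\le CY_{n,m}(\delta). \tag{19}
$$

The term $\delta v$ shows that $-\delta\,\partial_\delta Y_{n,m}\le CY_{n,m}$. Hence $Y_{n,m}(\delta/2)\le CY_{n,m}(\delta)$ and $Y_{n,m}\le C\delta^{-C}$. The term $z^2$ shows that, for large enough $z_0=z_0(m)$,

$$
Y_{2,m}\le C\Big[1+\int_{|z|\le z_0}v\,e^{-\delta v}\,d(J+\Gamma)\Big]\le CY. \tag{20}
$$

We also need the lower bound $Y\ge1/(C\delta)$. Start from a bounded set of positive flux with $w\ge w_*$, and keep only free flights. Along them $v_y$ is bounded, so $\hat\nu\le\langle|\mathbf v-\mathbf u|^2\rangle^{1/2}\le w+C/w$. Each flight is therefore free with probability at least $e^{-\tau-C/w^2}$.

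The weight $e^v$ and the factors $e^{-\tau}$ turn the kick law into the probability law tilted by $e^{\xi-\tau}$, whose mean is $\mu$. Under that law there is a positive probability that the first $i$ kicks sum to at least $\mu i/2$ for every $i$. On this event $\sum_i w_i^{-2}$ is bounded. Thus $J(\mu n/2\le v\le an+C)\ge1/C$ for every $n$, and $n=\lfloor1/\delta\rfloor$ gives the bound.

Splitting the integral at $v=\delta^{-2\epsilon}$, we now find, for a sufficiently small fixed $\epsilon>0$,

$$
1+\int\mathcal R\,d(J+\Gamma)\le CY_{3/2,m_0}(\delta)\le C\delta^{\epsilon}Y+C\delta^{-C\epsilon}\le C\delta^{\epsilon}Y. \tag{21}
$$

## V. A reduced equation without spatial degrees of freedom

### A. The exponent

Let $h_1(z)$ and its derivative be $O(\zeta^2)$. Equation (14) with $g=t$ and $\psi=ve^{-\delta v}h_1$, together with the estimates above, gives

$$
\int ve^{-\delta v}h_1\,d\Gamma=\tau\int ve^{-\delta v}h_1\,dJ+O(\delta^\epsilon Y). \tag{22}
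$$

This removes the spatial dependence. Take $g=1$ and $\psi=\omega h$ in Eq. (14), insert Eqs. (17) and (18), and use Eq. (22). The result is

$$
\int\Big[\omega'h+\frac\omega v\,\mathcal Gh\Big]dJ=O(\delta^\epsilon Y),
$$

where

$$
\mathcal Gh=-\frac z2h'-\frac{1+\chi}{2}z^2h+\frac\chi2\int|y|\,e^{-p(2-p)y^2/2}h(z+py)\,dy .
$$

The first term describes the alignment of an accelerating particle with the wall normal. The second is the cost of oblique flight, and the third is the gain from grazing collisions.

Direct calculation gives $\mathcal G\cos(kz)=\mathcal L\cos(kz)$, with $\mathcal L$ acting on $k$. Therefore $\Phi(\delta,k)=\int ve^{-\delta v}\cos(kz)\,dJ$ satisfies

$$
(2+\delta\,\partial_\delta+\mathcal L)\,\Phi=O\big((1+k^2)\,\delta^\epsilon Y\big). \tag{23}
$$

We must show that the top eigenfunction is actually present in $\Phi$. Let $T\varphi(z)=\int e^{ikz}\varphi\,d\pi$ and $h_0=T\varphi_0$, so that $\mathcal Gh_0=\gamma h_0$. We claim that $h_0>0$.

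Under $T$, multiplication by $W$ becomes convolution with a nonnegative kernel. The semigroup $e^{r(\mathcal L-W)}$ becomes

$$h(z)\mapsto e^{-(1+\chi)(1-e^{-r})z^2/2}\,h(ze^{-r/2}).$$

Both preserve positivity, and $T1>0$. The Trotter formula gives $Te^{r(\mathcal L-\gamma)}1\ge0$, and letting $r\to\infty$ gives $h_0\ge0$. At a zero of $h_0$, the eigenvalue equation would force the integral term in $\mathcal Gh_0$ to vanish, and then $h_0\equiv0$. Since $h_0(0)>0$, the claim follows.

The component of $\Phi$ along $\varphi_0$ is $Z(\delta)=\int ve^{-\delta v}h_0\,dJ$. Positivity of $h_0$, with Eqs. (20) and (22), gives $Y\le CZ$ for small $\delta$. Projecting Eq. (23) on $\varphi_0$ yields

$$\delta Z'/Z=-(2+\gamma)+O(\delta^\epsilon).$$

Hence $Z\sim A_0\delta^{-2-\gamma}$ with $0<A_0<\infty$.

In the variable $r=-\ln\delta$, the part of $\delta^{2+\gamma}\Phi$ orthogonal to $\varphi_0$ evolves under $\mathcal L-\gamma$ with a source $O(e^{-\epsilon r})$. By the spectral gap it tends to zero in $L^2(\pi)$. Equation (20) shows that $\delta^{2+\gamma}\Phi$ is uniformly Lipschitz in $k$, so the convergence also holds at $k=0$.

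Thus $\Phi(\delta,0)\sim A_0\varphi_0(0)\,\delta^{-2-\gamma}$. Karamata's Tauberian theorem [13] and Eq. (20) now give, with $A_1>0$,

$$
J(v\le V)\sim\frac{A_1V^{\gamma+1}}{\gamma+1},\qquad
\int_{v\le V}v\,\zeta^m\,d(J+\Gamma)\le C_mV^{\gamma+2}. \tag{24}
$$

### B. From averages to the tail

Equation (24) describes averages over windows of width comparable to $V$. The tail requires windows of width one.

For a function of the speed alone, put $\mathcal P_0\psi(v)=e^{-\tau}\mathbb E[e^\xi\psi(v+\xi)]$. Suppose that $|\psi|+|\psi'|\le Ce^{-\epsilon_0\operatorname{dist}(v,I)}$ for an interval $I$, and set

$$
E(I)=\int e^{-\epsilon_0\operatorname{dist}(v,I)}\,\frac{\zeta^2}{v}\,d(J+\Gamma).
$$

At the wall $v'-v=\xi+O(\zeta^2/v)$. Use Eqs. (14) and (15), first with $g=1$ and then with $g=\int_0^tB$ for a bounded function $B$. They give

$$
\int(\mathcal P_0\psi-\psi)\,dJ=O(E(I)), \tag{25}
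$$

$$
\int B(t)\psi\,d\Gamma=\int_0^\tau B\,dt\int\mathcal P_0\psi\,dJ+O(E(I)). \tag{26}
$$

Let $H$ be smooth with compact support, and put $J_H(V)=\int H(v-V)\,dJ$. The equation $\mathcal P_0\psi_H-\psi_H=H$ has a solution that tends exponentially to constants at $\pm\infty$ and has an exponentially decaying derivative. Indeed, take $\psi_H'$ to have the Fourier transform

$$\frac{ik\,\hat H(k)}{e^{-\tau}\mathbb E\,e^{(1+ik)\xi}-1}.$$

Because $\xi$ has a density, the denominator tends to $-1$ at infinity in any horizontal strip. Its only zero in a sufficiently narrow strip is the simple zero at $k=0$, which cancels. Shifting the contour gives the decay, after reducing $\epsilon_0$ if necessary.

Equation (25) with $\psi=\psi_H(v-V)-\psi_H(v-V')$ gives

$$
|J_H(V)-J_H(V')|\le C\,E([V,V']). \tag{27}
$$

For $V\le V'\le2V$, the right side is $O(V^\gamma)$ by Eq. (24). Averaging over $V'$ shows that $J$ gives mass $O(V^\gamma)$ to a unit window at $V$. By Eq. (26) with $B=1$, so does $\Gamma$.

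Now let $V'\le(1+\varepsilon)V$, and split $E$ at $\zeta=\varepsilon^{-1/3}$. We use the window bound below this value and Eq. (24) with $m=3$ above it. This gives $E\le[C\varepsilon^{1/3}+o(1)]V^\gamma$. Average Eq. (27) over such $V'$, use Eq. (24), and let first $V\to\infty$ and then $\varepsilon\to0$. We obtain $V^{-\gamma}J_H(V)\to A_1\int H$.

Since $\mathcal P_0$ preserves integrals, Eq. (26) gives

$$
V^{-\gamma}\int B(t)H(v-V)\,d\Gamma\ \longrightarrow\ A_1\int_0^\tau B\,dt\int H. \tag{28}
$$

By approximation and the window bound, this extends to $H(r)=e^{-r}\mathbf 1_{r>0}$.

By mirror symmetry $\rho$ is a function of $t$, and

$$f\,dx\,d\mathbf v=\frac{e^{t}}{2d\rho}\,\frac{e^{-v}}{v}\,d\Gamma .$$

The choice $B=e^t/(2d\rho)$ proves Eq. (12). Restricting $B$ to subintervals shows that fast particles moving in one direction have a limiting spatial density proportional to $e^t$. Adding the two directions gives the hyperbolic cosine. This proves Theorem 2. ∎

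## VI. Relation to simulations and experiments

Within kinetic theory, the apparent exponents that van Zon and MacKintosh found for boundary heating describe a crossover. The limit is $\alpha=1$ at every density and every $\eta<1$. They did find $\alpha\approx1.0$ in several of their more dissipative systems.

Their scaling variable appears explicitly. Integrating $\Lambda(\kappa c)\le\tau(c)$ over a family of parallel chords of the circle gives

$$
\int_0^1\Lambda\big(\kappa\sqrt{1-r^2}\big)\,dr\le\frac{Nd}{R}=2\sqrt{N\phi},
$$

whatever the density profile. If the profile is approximated as uniform, the optimal chord is a diameter and $\Lambda(\kappa)=(8/\pi)\sqrt{N\phi}$. The optical depth thus plays the role of $1/q$. For a fast particle both the heating rate and the collision rate are proportional to its speed. This suggests why their model with constant rates resembles their simulations.

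In the slab, the amount of gas and the inelasticity have separate roles. For uniform kicks Eq. (6) reads

$$\frac{\sinh\kappa a}{\kappa a}=e^{\tau},$$

and $\eta$ affects only the prefactor. As $\tau\to0$ we have $\kappa a\sim\sqrt{6\tau}$ and $\chi\to1/2$. The bounds (13) then tend to $1/[p(4+p)]$ and $1/[2p(2-p)]$, which are close to $1/5$ and $1/2$ for nearly elastic disks.

The prefactor $V^{-1}$ of the collisionless picture [9] is therefore never the asymptotic one for this wall. Grazing collisions have relative weight of order $1/v$ in one flight, but a number of flights proportional to $v$ is needed to reach the speed $v$.

Exponential impact distributions have been seen in microgravity [10]. A quantitative comparison needs care, because our wall is elastic, its kicks are independent, and there is no gravity. The theorems also do not say at what speed the asymptotic form sets in.

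## VII. Conclusion

We have found the high-velocity tail of gas-like steady states of the inelastic Boltzmann equation with boundary heating. The tail is exponential in every direction, with the rate (5). In the circle this rate depends on the density profile. In the slab, both the rate and the power of the prefactor are fixed by the kick distribution, the amount of gas and $\eta$. Only the amplitude $A$ requires further knowledge of the steady state.

The existence of gas-like states, the prefactor in the circle, and corrections at finite $N$ are not settled here.

## References

1. T. P. C. van Noije and M. H. Ernst, Granular Matter **1**, 57 (1998).
2. F. Rouyer and N. Menon, Phys. Rev. Lett. **85**, 3676 (2000).
3. J. S. van Zon and F. C. MacKintosh, *Velocity distributions in dilute granular systems*, arXiv:cond-mat/0205512; see also Phys. Rev. Lett. **93**, 038001 (2004).
4. A. V. Bobylev, I. M. Gamba and V. A. Panferov, J. Stat. Phys. **116**, 1651 (2004).
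5. I. M. Gamba, V. Panferov and C. Villani, Commun. Math. Phys. **246**, 503 (2004).
6. M. H. Ernst, E. Trizac and A. Barrat, *The Boltzmann equation for driven systems of inelastic soft spheres*, arXiv:cond-mat/0610159.
7. T. Antal, M. Droz and A. Lipowski, arXiv:cond-mat/0207102; A. Santos and M. H. Ernst, arXiv:cond-mat/0302285.
8. V. V. Prasad, D. Das, S. Sabhapandit and R. Rajesh, *Velocity distribution of driven granular gases*, arXiv:1804.02558.
9. P. Evesque, *On the role of boundary condition on the speed- and impact-distributions in dissipative granular gases in Knudsen regime excited by vibration*, arXiv:cond-mat/0506421.
10. E. Falcon *et al.*, Europhys. Lett. **74**, 830 (2006); M. Leconte *et al.*, J. Stat. Mech. P07012 (2006).
11. I. M. Gamba, V. Panferov and C. Villani, Arch. Ration. Mech. Anal. **194**, 253 (2009).
12. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Secs. XIII.12 and XIII.14.
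13. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.5.
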